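\documentclass{amsart}
\usepackage{amsthm, amssymb, amsfonts, enumitem, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\zp}{\bZ_p}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Global universality for random band matrices]{Sharp threshold for global universality of cokernels of random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a random $n\times n$ integral band matrix of band width $w$, whose entries are independent and spread over an interval of length $T\ge \exp(\max(w,\log n)^8)$. We prove that the cokernel of $A$ follows the Cohen--Lenstra distribution at all primes simultaneously if and only if $w-\log_2 n\to\infty$. The result controls every square factor of the determinant. In particular, above the threshold $\det A$ is squarefree with probability tending to $\prod_{k\ge2}\zeta(k)^{-1}$, although a row may have only $O(\log n)$ nonzero entries. For fixed $n$ and $w$, we show unconditionally that the band determinant, a polynomial of degree $n$ in as few as $3n-2$ variables, takes squarefree values with the expected density. The proofs rest on an anticoncentration estimate obtained by running Gaussian elimination backwards. We also show that the arithmetic Kakeya conjecture implies the density statement for every zero pattern, and indeed for every multiaffine polynomial.
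\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

For a square integral matrix $A$ and a prime $p$, write $\cok(A)_p:=\cok(A)\otimes\zp$. The \emph{Cohen--Lenstra distribution} is the probability measure on isomorphism classes of finite abelian $p$-groups given by
$$
\nu_p(H):=\frac{1}{|\Aut(H)|}\prod_{i=1}^{\infty}(1-p^{-i}).
$$
A \emph{band matrix of width $w$} is a matrix $(a_{ij})$ with $a_{ij}=0$ whenever $|i-j|>w$. Its entries with $|i-j|\le w$ are the \emph{band entries}.

At a single prime, it is well understood how sparse a random matrix can be while its cokernel still converges to $\nu_p$. Jung, Lee and Yu \cite{JLY26} sharpened work of Wood \cite{Woo19} and Nguyen--Wood \cite{NW22} as follows.

\begin{thm}(\cite[Theorem 1.5(a)]{JLY26})
Fix $c>1$. Let $A(n)$ be an $n\times n$ matrix over $\zp$ with independent entries, none of which lies in any one residue class modulo $p$ with probability greater than $1-\frac{c\log n}{n}$. Then $\cok(A(n))$ converges in distribution to $\nu_p$.
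\end{thm}

They also showed that $c=1$ is not admissible. When the positions of the zeros are prescribed, the basic result is due to M\'esz\'aros. See \cite{KLY24, JKLY26} for other zero patterns.

\begin{thm}\label{thm_Mes}(\cite[Theorem 1]{Mes24})
Let $B(n)$ be an $n\times n$ band matrix of width $w_n$ with independent Haar-random band entries in $\zp$. Then $\cok(B(n))$ converges in distribution to $\nu_p$ if and only if $w_n-\log_p n\to\infty$.
\end{thm}

In both models the threshold occurs at order $\log n$ nonzero entries per row. The authors of \cite{JLY26} single out a harder problem: to find sharp thresholds for \emph{global} statements, which involve all primes at once. Nguyen and Wood \cite{NW22, NW25} proved such statements for denser matrices, and found for example the probability that the cokernel is cyclic. Their arguments show that a large prime rarely makes the rank drop by two. This does not distinguish $\bZ/p\bZ$ from $\bZ/p^2\bZ$ when $p$ is large. To describe the whole cokernel, one must also show that the determinant rarely has a large square factor.

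That is an instance of the squarefree sieve. The $abc$ conjecture implies that polynomials take squarefree values with the expected density \cite{Gra98, Poo03}. Unconditional results for polynomials of high degree typically need either a very large number of variables or a large group of symmetries \cite{Bha14}. The determinant of a full matrix has such a group, and its squarefree values in large boxes are counted in \cite{OS}. A band determinant of small width has neither feature.

We carry out the sieve for band matrices, uniformly in their size. Let $T\ge2$ be an integer and let $\kappa\ge1$. We call a random integer $\xi$ \emph{$(T,\kappa)$-regular} if
$$
|\xi|\le T\qquad\text{and}\qquad\sum_{k\in\bZ}\left|\bP(\xi=k+1)-\bP(\xi=k)\right|\le\frac{\kappa}{T}.
$$
For example, the uniform distribution on $\{-T,\dots,T\}$ is $(T,1)$-regular. If $X\in[-1,1]$ has a density of bounded variation, then $\lfloor TX\rfloor$ is $(T,\kappa)$-regular with $\kappa$ independent of $T$. A random band matrix is \emph{$(T,\kappa)$-regular} if its band entries are independent and $(T,\kappa)$-regular. They may have different distributions. Our main result is the global counterpart of Theorem \ref{thm_Mes}.

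\begin{thm}\label{main thm}
Fix $\kappa\ge1$. Let $A(n)$ be a $(T_n,\kappa)$-regular $n\times n$ band matrix of width $1\le w_n<n$, where $\log T_n\ge\max(w_n,\log n)^8$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $w_n-\log_2 n\to\infty$.
\item For each prime $p$, let $E_p$ be any set of isomorphism classes of finite abelian $p$-groups, such that $E_p$ contains $0$ and $\bZ/p\bZ$ for all but finitely many $p$. Then
$$
\lim_{n\to\infty}\bP\left(\cok(A(n))_p\in E_p\text{ for every prime }p\right)=\prod_p\nu_p(E_p).
$$
\end{enumerate}
\end{thm}

Near the threshold, a matrix with uniform entries in Theorem \ref{main thm} can be generated from $n(\log n)^{O(1)}$ random bits. Taking $E_p=\{0,\bZ/p\bZ\}$, and then the set of all cyclic $p$-groups, gives the next corollary.

\begin{cor}
In the setting of Theorem \ref{main thm}, suppose that $w_n-\log_2n\to\infty$. Then
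\begin{align*}
\lim_{n\to\infty}\bP(\det A(n)\text{ is squarefree})&=\prod_{k=2}^\infty\zeta(k)^{-1}=0.4357\ldots,\\
\lim_{n\to\infty}\bP(\cok(A(n))\text{ is cyclic})&=\zeta(6)^{-1}\prod_{k=4}^\infty\zeta(k)^{-1}=0.8469\ldots.
\end{align*}
\end{cor}

The large primes are handled by the following theorem, which holds on both sides of the threshold.

\begin{thm}\label{thm_sieve}
Let $A$ be a $(T,\kappa)$-regular $n\times n$ band matrix of width $1\le w<n$, where $\log T\ge\max(w,\log n)^8$. The implied constants below depend only on $\kappa$.
\begin{enumerate}[label=(\alph*)]
\item There is an event $\mc G$ of probability $1-O((\log T)^{-1/8})$ such that, for every integer $m$,
$$
\bP(\mc G\text{ holds and }\det A=m)\le T^{-n}\exp\left(O(n\sqrt{\log T})\right).
$$
\item The probability that $p^2\mid\det A$ for some prime $p>T^{1/10}$ is $O((\log T)^{-1/8})$.
\end{enumerate}
\end{thm}

Since $|\det A|\le(3wT)^n$, the factor $T^{-n}$ in part (a) is optimal. For fixed $n$ and $w$, part (b) yields a case of the squarefree conjecture. Let $\rho_p(n,w)$ be the probability that a uniformly random $n\times n$ band matrix of width $w$ over $\bZ/p^2\bZ$ has determinant $0$.

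\begin{thm}\label{thm_fixed}
Fix $1\le w<n$. Among the $n\times n$ band matrices of width $w$ with entries in $\{-T,\dots,T\}$, the proportion with squarefree determinant tends to $\prod_p(1-\rho_p(n,w))>0$ as $T\to\infty$.
\end{thm}

For general zero patterns our result is conditional. A polynomial is \emph{multiaffine} if it has degree at most one in each variable. Examples are the determinant of a generic matrix with any prescribed zero entries, and the spanning tree polynomial of any graph, whose value at positive integer edge multiplicities is the order of the sandpile group.

\begin{thm}\label{thm_Kakeya}
Assume the arithmetic Kakeya conjecture (Conjecture \ref{conj_Kakeya}). Let $F\in\bZ[x_1,\dots,x_m]$ be nonzero and multiaffine, and let $\rho_p(F)$ be the proportion of zeros of $F$ in $(\bZ/p^2\bZ)^m$. Then the proportion of points of $\{-T,\dots,T\}^m$ at which $F$ is squarefree tends to $\prod_p(1-\rho_p(F))$ as $T\to\infty$.
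\end{thm}

\begin{rmk}
Theorem \ref{main thm} is sharp in the band width, but we do not expect it to be sharp in the size of the entries. Our method does not reach bounded entries. In particular, it does not give the squarefree law for the sparse $0/1$ matrices covered by \cite{JLY26}.
\end{rmk}

The idea of the proof is visible for tridiagonal matrices. Their leading principal minors satisfy $\Delta_{t+1}=a\Delta_t-xy\Delta_{t-1}$, where $a,x,y$ are the three new entries. Given $(\Delta_{t+1},\Delta_t)$ and $a$, both $x$ and $y$ divide a known integer. So only $T^{1+o(1)}$ of the roughly $T^3$ triples can lead to a given pair, and each such triple determines the preceding pair. This is a weak form of the fact that a continued fraction can be recovered from its last convergent. Each step thus lowers the probability of every pair by a factor $T^{2-o(1)}$, while the number of possible pairs grows by a factor $T^2$. Hence the pair is spread almost evenly over its range.

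For width $w$, we replace the pair by $\Delta_t$ together with a $w\times w$ corner of the inverse matrix. Both factors then become $T^{2w}$. We count the possible corners through lattices, in the spirit of Schmidt \cite{Sch68}. To treat a prime $p$, we use only as many rows as the size of $p$ requires, which keeps the losses below a small power of $p$. One auxiliary step, Lemma \ref{lem_watch}, uses the device of Ekedahl \cite{Eke91} and Nguyen--Wood \cite{NW22} of tracking the prime factors of a minor that has already been exposed.

Section \ref{Sec2} sets up the elimination process and bounds the probability of each state. Section \ref{Sec3} counts states. Theorem \ref{thm_sieve} is proved in Section \ref{Sec4}. In Section \ref{Sec5} we add the small primes and deduce Theorems \ref{main thm} and \ref{thm_fixed}, including the sharpness of the threshold. Section \ref{Sec6} contains the proof of Theorem \ref{thm_Kakeya}.

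\section{The state of a band matrix}\label{Sec2}

\subsection{Setting}
In Sections \ref{Sec2}--\ref{Sec4}, $A=(a_{ij})$ is as in Theorem \ref{thm_sieve}, and $T$ is sufficiently large in terms of $\kappa$. Implied constants depend only on $\kappa$.
\begin{itemize}
\item Put $\eta:=(\log T)^{1/8}$, so that $w\le\eta$ and $\log n\le\eta$. Put $\tau:=e^{\eta^2}/T$.
\item $\omega(k)$ and $\Omega(k)$ count the prime factors of $k$ without and with multiplicity.
\item Put $\theta:=4n\log T$. Then $\log\theta=O(\eta)$, and $\omega(k)\le\theta-1$ whenever $0<|k|\le T^2(3wT)^n$.
\item $A_t$ is the upper left $t\times t$ block of $A$, and $\Delta_t:=\det A_t$, with $\Delta_0:=1$. By Hadamard's inequality, $|\Delta_t|\le D_t:=(3wT)^t$.
\item The entries $a_{ij}$ with $|i-j|=w$ are the \emph{outer entries}. Let $\mc N_t$ be the event that $\Delta_1,\dots,\Delta_t$ and all outer entries of $A_t$ are nonzero.
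\item For $w\le t\le n$, on the event $\mc N_t$, let $M_t$ be the lower right $w\times w$ block of $A_t^{-1}$. The \emph{state} at time $t$ is $\sigma_t:=(\Delta_t,M_t)$.
\item For $w\le t<n$, the \emph{hook} $h_t=(a,x,y)$ consists of the $2w+1$ band entries of $A_{t+1}$ that are not in $A_t$:
$$
a:=a_{t+1,t+1},\qquad x_i:=a_{t+1,t-w+i},\qquad y_i:=a_{t-w+i,t+1}\qquad(1\le i\le w).
$$
Write $x=(x_1,x')$ and $y=(y_1,y')$. The outer entries of the hook are $x_1$ and $y_1$.
\end{itemize}

A $(T,\kappa)$-regular integer $\xi$ takes each value with probability at most $\kappa/T$. Hence, for all $q\ge1$ and $r\in\bZ$,
\begin{equation}\label{eq_reg}
\bP(\xi\equiv r\bmod q)\le\kappa\Big(\frac2q+\frac1T\Big),\qquad \bP(\xi\neq0,\ q\mid\xi)\le\frac{2\kappa}{q}.
\end{equation}
Comparing $\xi$ with $\xi+j$ for $0\le j<q$ shows that $\xi \bmod q$ is within total variation distance $\kappa q/T$ of the uniform distribution.

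We use two standard facts. The first is the Schwartz--Zippel bound: a nonzero polynomial of degree at most $n$ over a field, in independent variables whose atoms have mass at most $\beta$, vanishes with probability at most $n\beta$. The second is Jacobi's formula for the minors of an inverse matrix. It shows that $\Delta_t$ times any minor of $M_t$ is an integer, and that the lower right $j\times j$ minor of $M_t$ equals $\Delta_{t-j}/\Delta_t$. In particular, $M_t$ is invertible on $\mc N_t$.

\subsection{Reversing one step}

\begin{lem}\label{lem_reverse}
Let $w\le t<n$ and suppose that $\mc N_{t+1}$ holds.
\begin{enumerate}[label=(\alph*)]
\item The integer $d:=\Delta_{t-w+1}$ is determined by $\sigma_{t+1}$. There are $v,v'\in\bZ^{w-1}$ and $r\in\bZ$, also determined by $\sigma_{t+1}$, such that
$$
dy'\equiv v\pmod{y_1},\qquad dx'\equiv v'\pmod{x_1},\qquad da-r=x_1y_1\Delta_{t-w}.
$$
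\item The state $\sigma_t$ is determined by $\sigma_{t+1}$ and $h_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write
$$
M_t=\begin{pmatrix}m_0&m'^{\top}\\ m&N\end{pmatrix},\qquad b:=Ny'+y_1m,\qquad b':=N^\top x'+x_1m',\qquad s:=a-x^\top M_ty,
$$
where $N$ has size $w-1$. The block inversion formula gives $\Delta_{t+1}=s\Delta_t$ and
$$
M_{t+1}=\begin{pmatrix}N+bb'^\top/s&-b/s\\-b'^\top/s&1/s\end{pmatrix}.
$$
So $\sigma_{t+1}$ determines $s$, $\Delta_t$, $b$, $b'$ and $N$. It therefore determines $d=\Delta_t\det N$, which is nonzero.

By Cramer's rule, each entry of $dN^{-1}m$ is $\pm\Delta_t$ times a minor of $M_t$, so it is an integer. Thus $v:=dN^{-1}b=dy'+y_1\,dN^{-1}m$ is integral and satisfies the first congruence. The second follows by transposition. Expanding $b'^\top N^{-1}b$ gives
$$
x^\top M_ty=b'^\top N^{-1}b+x_1y_1\left(m_0-m'^\top N^{-1}m\right),
$$
and the last bracket equals $\det M_t/\det N=\Delta_{t-w}/d$. So the final identity in (a) holds with $r:=d(s+b'^\top N^{-1}b)$.

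For (b), recall that $x_1y_1\ne0$. We recover $m$ from $b$, then $m'$ from $b'$, and finally $m_0$ from $s$.
\end{proof}

\subsection{The probability of a state}
The number of solutions of the relations in Lemma \ref{lem_reverse}(a) depends on the arithmetic of $x_1$ and $y_1$. We account for this with a weight. On $\mc N_{t+1}$, define
$$
W_t:=W(x_1)W(y_1),\qquad\text{where}\qquad W(u):=\left(\frac{3T\gcd(u,\Delta_{t-w+1})}{|u|}\right)^{w-1}\theta^{\Omega(u)}\ge1.
$$
By Lemma \ref{lem_reverse}, $W_t$ is a function of $\sigma_{t+1}$ and $h_t$. Put $\Pi_t:=W_wW_{w+1}\cdots W_{t-1}$, with $\Pi_w:=1$. For $w\le t\le n$, let $\mc G_t$ be the event that
$$
\mc N_t\text{ holds},\qquad \Pi_t\le\exp(t\eta^4),\qquad\text{and all entries of $M_t$ lie in }[-\tau,\tau].
$$
This event depends only on $A_t$.

\begin{prop}\label{prop_state}
For $w\le t\le n$, we have
$$
P_t:=\max_\sigma\bP(\mc G_t,\ \sigma_t=\sigma)\le T^{w^2-2wt}e^{O(t\eta^4)}.
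$$
\end{prop}

\begin{proof}
Let $f_t:=\max_\sigma\bE\left(\Pi_t^{-1}\mathbf 1_{\mc N_t}\mathbf 1_{\sigma_t=\sigma}\right)$. Since $M_w=A_w^{-1}$ determines all $w^2$ entries of $A_w$, we have $f_w\le(\kappa/T)^{w^2}$.

Fix a value $\sigma$ of $\sigma_{t+1}$. Call a hook \emph{admissible} if it occurs together with $\sigma_{t+1}=\sigma$ for some outcome in $\mc N_{t+1}$. We claim that
\begin{equation}\label{eq_Kraft}
\sum_{\text{admissible hooks}}W_t^{-1}\le90T.
\end{equation}
Let $d,v,v',r$ be as in Lemma \ref{lem_reverse}. Given $y_1$, the vector $y'$ is determined modulo $|y_1|/\gcd(y_1,d)$. So it takes at most $(3T\gcd(y_1,d)/|y_1|)^{w-1}$ values, and the same holds for $x'$. If $a$ belongs to an admissible hook, then $z:=da-r$ satisfies $0<|z|\le T^2D_n$ and is divisible by both $x_1$ and $y_1$. Summing over positive and negative divisors,
$$
\sum_{u\mid z}\theta^{-\Omega(u)}\le2(1-\theta^{-1})^{-\omega(z)}\le2e.
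$$
The sum in \eqref{eq_Kraft} is therefore at most $(2T+1)(2e)^2\le 90T$.

The hook $h_t$ is independent of $A_t$, and it takes each value with probability at most $(\kappa/T)^{2w+1}$. Together with $\sigma$, an admissible hook determines $\sigma_t$ and $W_t$. Hence
$$
f_{t+1}\le 90T(\kappa/T)^{2w+1}f_t.
$$
By induction, $f_t\le(90\kappa^{3w})^tT^{w^2-2wt}$. Finally, $P_t\le\exp(t\eta^4)f_t$.
\end{proof}

\begin{prop}\label{prop_good}
The event $\mc G:=\bigcap_{t=w}^n\mc G_t$ has probability $1-O(1/\eta)$.
\end{prop}

\begin{proof}
Each $\Delta_t$ is a nonzero polynomial in the diagonal entries. So $\mc N_n$ fails with probability $O(n^2/T)$.

Consider the $(i,j)$ entry of $A_t^{-1}$, where $t-w<i,j\le t$. It equals $C/\Delta_t$, where $\Delta_t=Ca_{ji}+R$, and $C$ and $R$ are independent of the band entry $a_{ji}$. If its absolute value exceeds $\tau$, then $C\neq0$ and $|a_{ji}+R/C|<1/\tau$. This has probability $O(e^{-\eta^2})$. There are at most $nw^2\le\eta^2e^\eta$ triples $(t,i,j)$ to consider.

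It remains to bound $\Pi_t$. Condition on $A_t$ with $d=\Delta_{t-w+1}\neq0$, and let $u\in\{x_1,y_1\}$. Restricting the expectations to $u\ne0$ and using \eqref{eq_reg}, we get
\begin{gather*}
\bE\log\frac{3T}{|u|}=O(1),\qquad \bE\,\Omega(u)\le\sum_{p^k\le T}\frac{2\kappa}{p^k}=O(\log\log T),\\
\bE\log\gcd(u,d)\le2\kappa\sum_{p\mid d}\frac{\log p}{p-1}=O(\log\theta).
\end{gather*}
The last estimate holds because $\omega(d)\le\theta$. It follows that $\bE(\mathbf 1_{\mc N_{t+1}}\log W_t)=O(\eta^2)$.

For each $j$ with $w\le2^j<2n$, Markov's inequality now gives
$$
\bP\left(\mc N_n,\ \log\Pi_{\min(2^j,n)}>2^{j-1}\eta^4\right)=O(\eta^{-2}).
$$
There are $O(\eta)$ such $j$. If $\mc N_n$ holds and none of these events occurs, then $\log\Pi_t\le t\eta^4$ for all $t$, since $\Pi_t$ is nondecreasing in $t$.
\end{proof}

\section{Counting states}\label{Sec3}

\subsection{Lattices}
Put $Q:=[-\tau,\tau]^w$ and $V:=(4w\tau)^w$. Let $\mc L(k)$ be the set of lattices $\Lambda\subset\bQ^w$ that contain $\bZ^w$ with index $k$. We call a lattice \emph{$q$-thin} if it does not contain $w$ linearly independent vectors of $q^{-1}Q$.

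\begin{lem}\label{lem_lattice}
Let $1\le k\le D_n$ and $q\ge1$ be integers.
\begin{enumerate}[label=(\alph*)]
\item If $\mc G_t$ holds and $|\Delta_t|=k$, then the columns of $M_t$ lie in $\Lambda\cap Q$ for some $\Lambda\in\mc L(k)$ that is not $1$-thin.
\item If $\Lambda\in\mc L(k)$ is not $q$-thin, then every coset of $q\Lambda$ has at most $Vk/q^w$ points in $Q$.
\item We have $|\mc L(k)|\le3\theta k^{w-1}$.
\item At most $3\theta k^{w-2}(3wqT)^{w+1}$ lattices in $\mc L(k)$ are $q$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The lattice $A_t^{-1}\bZ^t$ contains $\bZ^t$ with index $k$. Its projection to the last $w$ coordinates contains the columns of $M_t$, and contains $\bZ^w$ with index dividing $k$. Enlarge it to a lattice of index exactly $k$. The columns of $M_t$ are independent and lie in $Q$.

(b) The lattice $q\Lambda$ has $w$ independent vectors in $Q$. The parallelepiped that they span lies in $wQ$ and contains a fundamental domain of $q\Lambda$, which has volume $q^w/k$. The translates of this domain by the points to be counted are disjoint and lie in $(w+1)Q$. The latter set has volume at most $V$.

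(c) By duality, $|\mc L(k)|$ is the number $N_w(k)$ of sublattices of $\bZ^w$ of index $k$. Counting Hermite normal forms gives
$$
\frac{N_w(k)}{k^{w-1}}=\sum_{k_0k_1\cdots k_{w-1}=k}\ \prod_{j=1}^{w-1}k_j^{-j}\le\prod_{p\mid k}\prod_{j\ge1}(1-p^{-j})^{-1}\le\frac{3k}{\varphi(k)}\le3(\omega(k)+1)\le 3\theta.
$$

(d) If $\Lambda$ is $q$-thin, then its last Euclidean successive minimum satisfies $\lambda_w(\Lambda)>\tau/q$. Banaszczyk's transference theorem \cite{Ban93} states that $\lambda_1(\Lambda^*)\lambda_w(\Lambda)\le w$. So the dual lattice $\Lambda^*\subset\bZ^w$ has a shortest nonzero vector $v$ of length at most $Y:=wqT$. There are at most $(3Y)^w$ choices for $v$.

Write $v=gv_0$ with $v_0$ primitive in $\bZ^w$ and $1\le g\le Y$. Then $\Lambda^*\cap\bZ v_0=\bZ v$, and the image of $\Lambda^*$ in $\bZ^w/\bZ v_0$ has index $k/g$. Each possible image comes from $g^{w-1}$ lattices. So $v$ arises from at most $N_{w-1}(k/g)g^{w-1}\le3\theta k^{w-2}g$ lattices. (For $w=1$ this bound also holds, since then $g=k$.)
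\end{proof}

The number of states and their probabilities match up to a small factor. Indeed, since $w\le\min(t,\eta)$, we have $V^w\le T^{-w^2}e^{O(t\eta^4)}$ and $D_t^{2w}\le T^{2wt}e^{O(t\eta^4)}$. Proposition \ref{prop_state} therefore gives
\begin{equation}\label{eq_match}
\theta\,V^wD_t^{2w}P_t\le e^{O(t\eta^4)}.
\end{equation}

\begin{prop}\label{prop_atom}
For every integer $m$, we have $\bP(\mc G_n,\ \det A=m)\le e^{O(n\eta^4)}/D_n$.
\end{prop}

\begin{proof}
We may assume that $0<|m|\le D_n$. By Lemma \ref{lem_lattice}(a)--(c) with $q=1$, at most $3\theta|m|^{w-1}(V|m|)^w$ states with $\Delta_n=m$ can occur on $\mc G_n$. This number is at most $3\theta V^wD_n^{2w-1}$. Now apply \eqref{eq_match}.
\end{proof}

\subsection{States satisfying a congruence}
We first need a bound for the local densities. It is also used in Section \ref{Sec5}.

\begin{lem}\label{lem_local}
For all positive integers $n,w$ and all primes $p$,
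$$
\rho_p(n,w)\le5\left(1+np^{1-w}\right)^2p^{-2}.
$$
In particular, a uniform square matrix over $\bZ/p^2\bZ$ has determinant $0$ with probability at most $5p^{-2}$.
\end{lem}

\begin{proof}
Let $B$ be a uniform band matrix, and let $\pi$ be the probability that its first $n-1$ rows are dependent modulo $p$. For a minimal dependent set of rows, the union of the band positions of these rows is an interval $U\subset\{1,\dots,n\}$. For a fixed linear combination of these rows with nonzero coefficients, the result is uniform in $\fp^U$.

Let $r(U)$ be the number of indices $i\le n-1$ such that all band positions of row $i$ lie in $U$. Then $r(U)-|U|$ is at most $-1$, $-w$ or $-2w$, according as $U$ contains both, one or neither of $1$ and $n$. Counting linear combinations up to scalars,
$$
\pi\le\frac{p^{-1}+2np^{-w}+n^2p^{-2w}}{p-1}\le2\left(1+np^{1-w}\right)^2p^{-2}.
$$
The same bound holds for the first $n-1$ columns.

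Suppose that neither dependence occurs. The cofactors of the last row then form a vector that is nonzero modulo $p$ and is orthogonal to the first $n-1$ rows. If it vanished modulo $p$ at all positions $j\ge n-w$, it would give a dependence among the columns $j<n-w$ of $B$. So some band entry of the last row has a unit cofactor. Given the first $n-1$ rows, the existence of such a cofactor makes $\det B$ uniform. Hence $\rho_p(n,w)\le2\pi+p^{-2}$. For the last assertion, let $w\to\infty$.
\end{proof}

\begin{prop}\label{prop_cong}
Let $p>T^{1/10}$ be prime and put $q:=p^2$. Suppose that $w\le t\le n$ and $T^t\ge q^{15w}$. Then, for every $w\times w$ matrix $S$ over $\bZ/q\bZ$,
$$
\bP\left(\mc G_t,\ p\nmid\Delta_t,\ \det(I-M_tS)\equiv0\bmod q\right)\le e^{O(t\eta^4)}/q.
$$
\end{prop}

\begin{proof}
We first show that a uniform matrix $M$ over $\bZ/q\bZ$ satisfies $\det(I-MS)=0$ with probability at most $5/q$. By the Smith normal form, we may assume that $S$ is diagonal, with $r$ unit entries followed by $w-r$ multiples of $p$. The last $w-r$ columns of $I-MS$ are congruent to standard basis vectors modulo $p$. The first $r$ columns are uniform and independent of them. Given the last $w-r$ columns, the determinant is thus a unit times the determinant of a uniform $r\times r$ matrix. Lemma \ref{lem_local} gives the claim.

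Now we count the states in the event, according to $k=|\Delta_t|\le D_t$ and a lattice $\Lambda\in\mc L(k)$ as in Lemma \ref{lem_lattice}(a).

Suppose that $\Lambda$ is not $q$-thin. Since $p\nmid k$, reduction modulo $q$ identifies $\Lambda/q\Lambda$ with $(\bZ/q\bZ)^w$. By Lemma \ref{lem_lattice}(b), each residue class of matrices contains at most $(Vk/q^w)^w$ matrices with columns in $\Lambda\cap Q$. So at most $5(Vk)^w/q$ such matrices satisfy the congruence. Summing over $\Delta_t$ and $\Lambda$ gives at most $30\theta V^wD_t^{2w}/q$ states.

Next consider the $q$-thin lattices. Since $q>T^{1/5}$, we have $3wqT\le q^7$. Each lattice accounts for at most $(Vk)^w$ matrices. By Lemma \ref{lem_lattice}(d), these lattices contribute at most
$$
\sum_{k\le D_t}6\theta k^{w-2}q^{14w}(Vk)^w\le6\theta V^wD_t^{2w-1}q^{14w}\le6\theta V^wD_t^{2w}/q
$$
states, where we used $D_t\ge T^t\ge q^{15w}$. Multiplying by $P_t$ and applying \eqref{eq_match} completes the proof.
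\end{proof}

\section{Large square factors of the determinant}\label{Sec4}

\subsection{Primes shared with a principal minor}
Let $\Delta'_t$ be the determinant of the lower right $(n-t)\times(n-t)$ block of $A$.

\begin{lem}\label{lem_watch}
With probability $1-O(T^{-1/20})$, there is no pair of a prime $p>T^{1/10}$ and an index $w\le t\le n-w$ such that $p$ divides both $\det A$ and $\Delta_t\Delta'_t$.
\end{lem}

\begin{proof}
Reversing the order of the rows and columns turns $\Delta'_t$ into $\Delta_{n-t}$. So it suffices to treat $\Delta_t$. We may also discard the event that $\mc N_n$ fails. By \eqref{eq_reg} and the Schwartz--Zippel bound, a polynomial of degree at most $n$ in the band entries that is nonzero modulo a prime $p>T^{1/10}$ vanishes modulo $p$ with probability $O(nT^{-1/10})$.

First condition on all off-diagonal entries. The outer entries have at most $2n\theta$ prime factors in total, and $\det A$ is a nonzero polynomial in the diagonal entries modulo every prime. So the probability that some $p>T^{1/10}$ divides both $\det A$ and an outer entry is $O(n^2\theta T^{-1/10})$.

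Next fix $t$ and condition instead on the first $t$ rows. Let $p$ be one of the at most $\theta$ prime factors of $\Delta_t$, and assume that it divides no outer entry in these rows. The entries $a_{i,i+w}$ show that these rows have rank $t$ modulo $p$. The entries $a_{j+w,j}$ show that their first $t-w$ columns are independent modulo $p$. Hence they have a $t\times t$ minor that is nonzero modulo $p$ and uses the columns $1,\dots,t-w$.

Let $c_1<\dots<c_{n-t}$ be the columns that this minor omits. Then $t-w+j\le c_j\le t+j$, so each $a_{t+j,c_j}$ is a band entry. Setting these entries to $1$, and all other entries of the last $n-t$ rows to $0$, makes $\det A$ nonzero modulo $p$. Thus $\det A$ is a nonzero polynomial modulo $p$ in the unexposed entries.

Summing over $p>T^{1/10}$ and over $t$ gives another $O(n^2\theta T^{-1/10})$. This suffices, since $n^2\theta=e^{O(\eta)}$.
\end{proof}

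\subsection{Proof of Theorem \ref{thm_sieve}}
Part (a) follows from Propositions \ref{prop_good} and \ref{prop_atom}, since $D_n\ge T^n$ and $\eta^4=\sqrt{\log T}$.

For part (b), we may discard the complement of $\mc G$ and the exceptional event of Lemma \ref{lem_watch}. In particular, $\det A\ne0$. Put $P_0:=\exp(n\eta^5)$. We split the primes $p>T^{1/10}$ into two ranges.

\smallskip
\emph{The primes $p>P_0$.} At most $4D_n/P_0$ nonzero integers in $[-D_n,D_n]$ are divisible by the square of such a prime. By Proposition \ref{prop_atom}, the probability that $\mc G$ holds and $\det A$ is one of them is at most $e^{O(n\eta^4)}/P_0=O(1/\eta)$.

\smallskip
\emph{The primes $T^{1/10}<p\le P_0$.} Put $q:=p^2$ and
$$
t:=\left\lceil\frac{15w\log q}{\log T}\right\rceil.
$$
Since $\log q/\log T>1/5$ and $\log q\le2n\eta^5$, we have
$$
3w<t\le\frac{20w\log q}{\log T}\le\frac{40n}{\eta^2}.
$$
Hence $w\le t\le n-w$ and $t\eta^4\le20\eta^{-3}\log q$. By Lemma \ref{lem_watch}, we only need to bound the probability that $\mc G_t$ holds, $p\nmid\Delta_t\Delta'_t$ and $q\mid\det A$.

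Write
$$
A=\begin{pmatrix}A_t&Y\\X&A'\end{pmatrix},
$$
and condition on $X,Y,A'$ with $p\nmid\det A'$. Let $X_0$ consist of the last $w$ columns of $X$, and let $Y_0$ consist of the last $w$ rows of $Y$. All other entries of $X$ and $Y$ vanish. Taking Schur complements,
$$
\det A=\Delta_t\det(A'-X_0M_tY_0)=\Delta_t\Delta'_t\det(I-M_tS),\qquad S:=Y_0A'^{-1}X_0.
$$
The matrix $S$ is $p$-integral and is fixed by the conditioning, which does not affect the law of $A_t$. By Proposition \ref{prop_cong}, the probability in question is at most $e^{O(t\eta^4)}/q\le q^{-3/4}=p^{-3/2}$. The sum of these bounds over $p>T^{1/10}$ is $O(T^{-1/20})$. This proves part (b). \qed

\section{Small primes and sharpness of the threshold}\label{Sec5}

Let $A$ be as in Theorem \ref{thm_sieve}. For every $q\ge1$, the matrix $A\bmod q$ is within total variation distance
\begin{equation}\label{eq_TV}
\kappa n^2q/T
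\end{equation}
of a uniform band matrix over $\bZ/q\bZ$. We apply this with $q=p^2$ for each $p\le T^{1/10}$, and apply Theorem \ref{thm_sieve}(b) to the larger primes. For every $B\ge2$, this gives
\begin{equation}\label{eq_tail}
\bP\left(p^2\mid\det A\text{ for some prime }p>B\right)\le\sum_{p>B}\rho_p(n,w)+O\left((\log T)^{-1/8}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_fixed}]
Fix $B$. By \eqref{eq_TV} and the Chinese remainder theorem, the probability that $p^2\nmid\det A$ for all $p\le B$ tends to $\prod_{p\le B}(1-\rho_p(n,w))$ as $T\to\infty$. By Lemma \ref{lem_local}, $\sum_p\rho_p(n,w)$ converges. So \eqref{eq_tail} allows us to let $B\to\infty$. The product is positive because the identity matrix shows that each $\rho_p(n,w)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $H$ be a finite abelian $p$-group killed by $p^k$. Whether $\cok(A(n))_p\cong H$ depends only on $A(n)\bmod p^{k+1}$. For fixed $q$, the bound \eqref{eq_TV} tends to $0$ as $n\to\infty$. So, for any finite set of primes, the joint point probabilities of the groups $\cok(A(n))_p$ differ by $o(1)$ from those of the cokernels of independent Haar-random band matrices over the rings $\zp$.

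Assume (a). Then $w_n-\log_pn\to\infty$ for every prime $p$. Fix $B$ so large that $0,\bZ/p\bZ\in E_p$ for all $p>B$. By Theorem \ref{thm_Mes}, the joint law of $(\cok(A(n))_p)_{p\le B}$ converges pointwise to $\prod_{p\le B}\nu_p$. The limit is a probability measure on a countable set, so
$$
\lim_{n\to\infty}\bP\left(\cok(A(n))_p\in E_p\text{ for all }p\le B\right)=\prod_{p\le B}\nu_p(E_p).
$$
If $p>B$ and $\cok(A(n))_p\notin E_p$, then $p^2\mid\det A(n)$. For large $n$ we have $w_n\ge\log_2n$, so $np^{1-w_n}\le2$ for every prime $p$. Lemma \ref{lem_local} then gives $\rho_p(n,w_n)\le45p^{-2}$. By \eqref{eq_tail}, the primes $p>B$ change the probability by at most $45/B+o(1)$. Letting $B\to\infty$ proves (b).

Conversely, assume (b). Take $E_2=\{H\}$, and for odd $p$ let $E_p$ consist of all finite abelian $p$-groups. If $\cok(A(n))_2$ is finite, then so is $\cok(A(n))$. Hence $\bP(\cok(A(n))_2\cong H)\to\nu_2(H)$ for every finite abelian $2$-group $H$. By the first paragraph, the same limit holds for the Haar-random band matrix over $\bZ_2$. Theorem \ref{thm_Mes} now gives (a).
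\end{proof}

\section{Extending to arbitrary zero patterns}\label{Sec6}

Lemma \ref{lem_reverse} relies on the band structure, because only one row and one column leave the state at each step. For a general pattern, the following conjecture of Katz and Tao \cite{KT99} can take its place. We use one of the equivalent formulations given by Green and Ruzsa \cite{GR19}.

\begin{conj}\label{conj_Kakeya}
For every $\epsilon>0$ there is $k$ such that the following holds for all sufficiently large $N$. A set of integers that contains $k$-term arithmetic progressions with $N$ distinct positive common differences has at least $N^{1-\epsilon}$ elements.
\end{conj}

In this section, $I_T:=\{-T,\dots,T\}$, and constants may depend on the polynomial.

\begin{lem}\label{lem_image}
Assume Conjecture \ref{conj_Kakeya}. Let $F\in\bZ[x_1,\dots,x_m]$ be nonzero and multiaffine of total degree $d$, and let $\delta,\epsilon>0$. If $T$ is sufficiently large, then $|F(Z)|\ge T^{d-\epsilon}$ for every $Z\subset I_T^m$ of density at least $\delta$.
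\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Choose a variable $x$ that occurs in a monomial of degree $d$, and write $F=xG(z)+R(z)$, where $z$ denotes the other variables. Then $G$ is nonzero and multiaffine of degree $d-1$, and it vanishes on a proportion $O(1/T)$ of $I_T^{m-1}$. So, for a proportion at least $\delta/3$ of the points $z$, we have $G(z)\ne0$ and the fiber of $Z$ over $z$ has density at least $\delta/2$.

Let $0<\epsilon'<1/2$, and let $k$ be given by Conjecture \ref{conj_Kakeya} for $\epsilon'$. By Szemer\'edi's theorem \cite{Sze75} and the averaging argument of Varnavides \cite{Var59}, each of these fibers contains at least $cT^2$ nontrivial $k$-term progressions, where $c=c(k,\delta)>0$. At most $2T+1$ of them share a common difference.

For $1\le h\le2T$, let $Z_h$ be the set of $z$ with $G(z)\neq0$ whose fiber contains a $k$-term progression of difference $h$. By averaging, there is $c'=c'(k,\delta)>0$ such that $Z_h$ has density at least $c'$ for at least $c'T$ values of $h$. For each such $h$, the induction hypothesis gives $|G(Z_h)|\ge T^{d-1-\epsilon'}$.

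For every $g\in G(Z_h)$, the set $F(Z)$ contains a $k$-term progression of difference $|hg|$. These differences are nonzero and $O(T^d)$. By the divisor bound, each arises from $T^{o(1)}$ pairs $(h,g)$. So at least $T^{d-2\epsilon'}$ distinct differences occur, and Conjecture \ref{conj_Kakeya} gives $|F(Z)|\ge T^{(d-2\epsilon')(1-\epsilon')}$. Taking $\epsilon'$ small completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_Kakeya}]
We may assume that $F$ has degree $d\ge1$. Let $Z$ be the set of points of $I_T^m$ at which $F$ is divisible by $p^2$ for some prime $p>T^{1/4}$. Since $F=O(T^d)$ on $I_T^m$, we have $|F(Z)|=O(T^{d-1/4})$. By Lemma \ref{lem_image}, the density of $Z$ tends to $0$.

Fix a monomial of $F$ of degree $d$, and let $p$ be a prime not dividing its coefficient. Write $F=xG+R$ with $x$ a variable of this monomial. Distinguishing the cases $p\nmid G$, $p\parallel G$ and $p^2\mid G$, the Schwartz--Zippel bound gives
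$$
\rho_p(F)\le\frac1{p^2}+\frac{d-1}{p}\cdot\frac1p+\rho_p(G).
$$
By induction on $d$, we obtain $\rho_p(F)\le d^2p^{-2}$.

The proportion of points of $I_T^m$ at which $p^2\mid F$ is $\rho_p(F)+O(p^2/T)$. Hence, for $B$ sufficiently large, the primes $B<p\le T^{1/4}$ account for a proportion $O(1/B+T^{-1/4})$. The primes $p\le B$ are handled by the Chinese remainder theorem. Letting $T\to\infty$ and then $B\to\infty$ proves the theorem.
\end{proof}

\end{document}
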